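\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ind}{\perp\!\!\!\perp}
\newcommand{\NDE}{\mathrm{NDE}}
\newcommand{\NIE}{\mathrm{NIE}}
\newcommand{\RR}{\mathrm{RR}}
\newcommand{\RD}{\mathrm{RD}}
\newcommand{\BF}{\mathrm{BF}}
\newcommand{\obs}{\mathrm{obs}}
\newcommand{\true}{\mathrm{true}}

\begin{document}

\title{\bf The exact range of natural direct and indirect effects under unmeasured mediator-outcome confounding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Randomizing an exposure does not prevent confounding between a mediator and the outcome. Ding and VanderWeele bounded the resulting bias in the natural direct and indirect effects using two sensitivity parameters. Their bound is attained for some distributions of the data, but need not be attained for the one observed. We find the exact set of effects compatible with any observed distribution and any values of these parameters, for a mediator of any type. Randomization ties the levels of the mediator together, and we show that this matters at no more than one level. The exact lower bound is the earlier one plus an explicit term from that level, which is zero for a continuous mediator and generically positive for a binary one. We also obtain exact upper bounds, necessary and sufficient Cornfield-type conditions, and an extension to nonnegative outcomes.

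\medskip
\noindent{\bf Keywords:} Bounding factor; Causal inference; Collider; Natural direct effect; Partial identification.
\end{abstract}

\section{Introduction}

Mediation analysis divides the effect of an exposure into a part that passes through a given mediator and a part that does not. The usual estimands are the natural direct and indirect effects \citep{RG92,Pearl01}. They are not identified when an unmeasured variable affects both the mediator and the outcome, even in a randomized trial. Bounds that allow confounding of any strength are available \citep{Sj09}, but tend to be wide. \citet{DVa}, building on \citet{DVb}, limited the strength of confounding through two risk ratios and proved that the true direct effect is at least the observed one divided by a bounding factor. Their bound is sharp in the sense that some distribution attains it; in the one they describe, the mediator is constant among the unexposed. An analyst, however, has one particular distribution and wants to know which effects are compatible with it.

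For total effects this distinction was drawn by \citet{Sj20}, and exact bounds were found by \citet{Sj24} and, more generally, by \citet{ZXT25}. For mediation, \citet{SW24} sharpened the earlier bounds and Cornfield inequalities, and \citet{FMF23} studied a different, marginal sensitivity model. \citet{OL26} gave additive bounds that are sharp at each level of the mediator, noting that a latent model may impose further compatibility restrictions. Such restrictions are the main difficulty. The worst case cannot be chosen separately at each level, because the conditional distributions of the confounder must average to the same distribution in both exposure groups. To our knowledge the exact range of the effects has remained unknown.

We determine this range for every observed distribution. The sensitivity parameters may be infinite, may vary with the mediator, and may restrict the exposure-confounder association in one direction or in both. We show that independence of the exposure and the confounder adds just one linear inequality, at no more than one level of the mediator. Every point in the resulting interval is attained by an explicit confounder, so no bound valid under the same restrictions can be narrower.

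\section{Notation and Framework}

We write $A$ for a binary exposure, $M$ for the mediator, $Y$ for a binary outcome, and $U$ for the unmeasured baseline confounders. Everything is conditional on a value of the observed baseline covariates $C$, which we omit from the notation. The potential variables $M_a$ and $Y_{am}$ satisfy $M=M_A$ and $Y=Y_{AM}$, and $Y_a=Y_{aM_a}$. Put
\[
\pi_a=\pr(Y_a=1),\qquad \theta=\pr(Y_{1M_0}=1).
\]
On the risk ratio and risk difference scales the natural effects are
\begin{equation}\label{effects}
\NDE^\true_\RR=\frac{\theta}{\pi_0},\quad \NIE^\true_\RR=\frac{\pi_1}{\theta},\quad
\NDE^\true_\RD=\theta-\pi_0,\quad \NIE^\true_\RD=\pi_1-\theta ,
\end{equation}
where the ratios require positive denominators.

Both $M$ and $U$ take values in standard Borel spaces, so they may be categorical, continuous, mixed or multivariate. Let
\[
p(m)=\pr(m\mid A=0),\qquad q(m)=\pr(m\mid A=1),\qquad \mu(m)=\pr(Y=1\mid A=1,m).
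\]
Here $p$ and $q$ are densities with respect to a measure $\nu$ that gives mass one to each atom, an atom being a level $m$ of positive probability. For a categorical mediator, integrals with respect to $\nu$ are sums. We assume $q>0$, so that $\mu$ is defined wherever it is needed. We often omit the argument $m$, and write $x_+=\max(x,0)$.

\section{Identification of the Natural Effects}

If the exposure is unconfounded, then $\pi_a=\pr(Y=1\mid A=a)$, and each effect in \eqref{effects} is a known monotone function of $\theta$. In the absence of mediator-outcome confounding, the assumptions of \citet{Pearl01} identify $\theta$ as
\[
\theta^\obs=\int p\,\mu\,d\nu .
\]
Substituting $\theta^\obs$ for $\theta$ in \eqref{effects} gives the observed effects, such as $\NDE^\obs_\RR=\theta^\obs/\pi_0$.

\section{Exact Sensitivity Analysis for Mediator-Outcome Confounding}\label{sec:main}

\subsection{The Confounding Model}

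We adopt the model of \citet{DVa}: for all $a,a^*$ and $m$,
\begin{equation}\label{model}
Y_{am}\ind A\mid U,\quad Y_{am}\ind M\mid (A,U),\quad M_a\ind A\mid U,\quad Y_{am}\ind M_{a^*}\mid U,\quad A\ind U .
\end{equation}
Let $F_a(\cdot\mid m)$ be the distribution of $U$ given $A=a$ and $M=m$. Let $r(m,u)=\pr(Y_{1m}=1\mid u)$, which equals $\pr(Y=1\mid A=1,m,u)$ whenever the latter is defined. As they show, \eqref{model} gives
\begin{equation}\label{rep}
\mu(m)=\int r(m,u)\,F_1(du\mid m),\qquad
\theta=\int p(m)\int r(m,u)\,F_0(du\mid m)\,\nu(dm).
\end{equation}

\subsection{Sensitivity Parameters and the Exceptional Level}

At each level with $p(m)>0$ we impose
\begin{equation}\label{restr}
F_1(\cdot\mid m)\le\gamma F_0(\cdot\mid m),\qquad
F_0(\cdot\mid m)\le\lambda F_1(\cdot\mid m),\qquad
\sup_u r(m,u)\le\delta\inf_u r(m,u).
\end{equation}
The parameters $\gamma,\lambda,\delta$ take values in $[1,\infty]$ and may be measurable functions of $m$. An infinite value means that the restriction is absent. The setting of \citet{DVa} has $\lambda=\infty$ and constant $\gamma$ and $\delta$, which bound their $\RR_{AU|(M,c)}$ and $\RR_{UY|(A=1,M,c)}$. Their main theorem is
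\[
\theta\ge\theta^\obs/\BF,\qquad \BF=\frac{\gamma\delta}{\gamma+\delta-1}.
\]
We call a joint distribution of all the variables \emph{compatible} if it satisfies \eqref{model} and \eqref{restr} and reproduces the observed distribution of $(A,M,Y)$. The \emph{identified set} consists of the values of $\theta$ under compatible distributions.

Define
\[
\kappa=1-\frac1\gamma,\qquad \omega=1-\frac1\delta,\qquad h=\frac{1-1/\lambda}{1-1/(\gamma\lambda)},
\]
with $h=1$ if $\gamma=\lambda=1$, and
\begin{equation}\label{DS}
D(m)=\max\{0,\ q-p,\ (q-p/\gamma)h\},\qquad S(m)=\int_{m'\ne m}D(m')\,\nu(dm').
\end{equation}
The definition of $S(m)$ applies to atoms; at other levels we set $S(m)=\infty$.

These quantities have a simple meaning. For a set $B$ of values of $U$, the first two restrictions in \eqref{restr} allow exposure to raise $\pr(M=m,U\in B)$ by at most $D(m)$, and to lower it by at most $D(m)+p(m)-q(m)$. But $A\ind U$, so what is lost at level $m$ must be gained at the other levels, and they can gain at most $S(m)$ in total. We call $m$ \emph{exceptional} if this second limit is the stricter one:
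\begin{equation}\label{exc}
S(m)<D(m)+p(m)-q(m).
\end{equation}

\subsection{The Identified Set}

Let $T=\min(1,\delta\mu)$, with $T=1$ if $\delta=\infty$. For $p(m)>0$ define
\begin{align}
L(m)&=\min_{\mu\le t\le T}\max\left\{t-\lambda(t-\mu),\ \ \frac t\delta+\frac{\mu-t/\delta}{\gamma},\ \ t-\frac{\omega tS+q(t-\mu)}{p}\right\},\label{L}\\
R(m)&=\max_{\mu\le t\le T}\min\left\{\frac t\delta+\lambda\Bigl(\mu-\frac t\delta\Bigr),\ \ t-\frac{t-\mu}{\gamma},\ \ \frac t\delta+\frac{\omega tS+q(\mu-t/\delta)}{p}\right\}.\label{R}
\end{align}
Here and below, a term containing $\lambda$ or $S$ is deleted when that quantity is infinite. All the terms are affine in $t$, so each optimum occurs at an endpoint or where two terms are equal.

\begin{theorem}\label{thm:main}
For every observed distribution and all $\gamma,\lambda,\delta$:
\begin{enumerate}
\item[(a)] The identified set is the interval $[\theta_L,\theta_R]$, where $\theta_L=\int pL\,d\nu$ and $\theta_R=\int pR\,d\nu$. One distribution of $(A,M,U)$, in which $U$ takes at most $27$ values, suffices to attain every point of it.
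\item[(b)] At most one level is exceptional. At every other level the third terms in \eqref{L} and \eqref{R} can be deleted, and if $\delta<\infty$ then
\begin{equation}\label{closed}
L=\max\left\{\mu\,\frac{1-\omega+\omega h/\gamma}{1-\omega+\omega h},\ 1-\lambda(1-\mu)\right\},\quad
R=\min\left\{\mu\,\frac{1-\omega h/\gamma}{1-\omega h},\ 1-\frac{1-\mu}{\gamma}\right\}.
\end{equation}
\end{enumerate}
\end{theorem}

All proofs are in the Supplementary Material. The expressions in \eqref{closed} solve the problem for one level considered alone. That problem is the same as for a total effect, and we credit its solution to \citet{Sj24} and \citet{ZXT25}; the device of fixing the range of $r$ and then optimizing over that range also appears in the latter. What is new is the correction at the exceptional level, and the fact that a single confounder independent of $A$ attains the bounds at all levels at once.

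If all three parameters are infinite, then $S=1-q$ at each atom, and
\begin{equation}\label{free}
\theta_L=\max_m\,(p+q\mu-1)_+,\qquad \theta_R=1-\max_m\,\{p+q(1-\mu)-1\}_+ ,
\end{equation}
where the maxima are over atoms and are zero if there are none. For a binary mediator these are the assumption-free bounds of \citet{Sj09}.

\subsection{Bounds on the Risk Ratio and Risk Difference Scales}

Theorem~\ref{thm:main} and \eqref{effects} give the exact range of all four effects. We now make the lower bound explicit in the original two-parameter setting. Let $\lambda=\infty$, and let $\gamma$ and $\delta$ be finite constants. For each atom,
\[
S=\int_{m'\neq m}\{q(m')-p(m')/\gamma\}_+\,\nu(dm'),
\]
and we put $e=\kappa p-S$ and $\xi=q-p+\omega S$.

\begin{theorem}\label{thm:two}
In this setting an atom is exceptional if and only if $e>0$. Let $\Gamma=0$ if there is no such atom. Otherwise let
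\begin{equation}\label{Gamma}
\Gamma=\max\left\{\mu\omega e\,\frac{\kappa p}{\kappa p+\delta\xi_+},\ \ \mu\omega e-(1-\mu)\xi_+\right\},
\end{equation}
evaluated at that atom. Then $\theta_L=\theta^\obs/\BF+\Gamma$. Consequently
\begin{align*}
\NDE^\true_\RR&\ge\frac{\NDE^\obs_\RR}{\BF}+\frac{\Gamma}{\pi_0},&
\NIE^\true_\RR&\le\frac{\pi_1}{\theta^\obs/\BF+\Gamma},\\
\NDE^\true_\RD&\ge\frac{\theta^\obs}{\BF}+\Gamma-\pi_0,&
\NIE^\true_\RD&\le\pi_1-\frac{\theta^\obs}{\BF}-\Gamma ,
\end{align*}
and for every observed distribution some compatible distribution attains all four bounds.
\end{theorem}

Dropping $\Gamma$ gives Theorems 1--4 of \citet{DVa}. We can therefore say precisely when their bounds are exact.

\begin{corollary}\label{cor}
Suppose also that $\gamma,\delta>1$ and $\mu>0$. The bound $\theta^\obs/\BF$ is attained if and only if $S\ge\kappa p$ at every atom. It is always attained if the mediator has no atoms. For a binary mediator with $0<p(1)<1$, it is attained if and only if
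\[
\gamma\{p(1)+q(1)-1\}=2p(1)-1 .
\]
\end{corollary}

Unless $p(1)=q(1)=1/2$, the last equation holds for at most one value of $\gamma$. The correction can remove nearly all of the bias that $\BF$ allows. If $\mu$ is constant and one level has $p=q=1-\varepsilon$, then $\Gamma\to\mu\omega\kappa$ and $\theta_L\to\theta^\obs$ as $\varepsilon\to0$.

For categorical $C$, the strata can be treated separately. Averaging $\theta_L$ and $\theta_R$ over $C$ then gives the exact range of the unconditional $\pr(Y_{1M_0}=1)$, and hence of the unconditional effects on both scales.

\subsection{Exact Cornfield-Type Conditions}

Inequalities in the tradition of \citet{Cornfield} are necessary conditions for confounding to explain an association. Theorem~\ref{thm:two} gives conditions that are also sufficient. Fix a target $0<\theta^*<\theta^\obs$ and let $N=\theta^\obs/\theta^*$. To explain away the direct effect, take $\theta^*=\pi_0$, so that $N=\NDE^\obs_\RR$.

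\begin{theorem}\label{thm:corn}
In the setting of Theorem~\ref{thm:two}, a compatible distribution with $\theta=\theta^*$ exists if and only if
\begin{equation}\label{corn}
\frac1\BF+\frac{\Gamma}{\theta^\obs}\le\frac1N .
\end{equation}
Let $\gamma^*$ be the smallest common value of $\gamma=\delta$ satisfying \eqref{corn}, or $\infty$ if there is none. Then $\gamma^*$ is the least value of $\max(\gamma,\delta)$ that permits $\theta=\theta^*$, and
\[
\gamma^*\ge N+\{N(N-1)\}^{1/2},
\]
with equality if and only if $\Gamma=0$ when $\gamma$ and $\delta$ equal the right-hand side. If $\theta^*<p+q\mu-1$ at some atom, no confounder of any strength gives $\theta=\theta^*$.
\end{theorem}

The quantity $N+\{N(N-1)\}^{1/2}$ is the threshold of \citet{DVa}, also called the mediational E-value \citep{SV19}.

\section{Illustration}

Consider a hypothetical trial with a binary mediator, in which
\[
p(1)=0.2,\quad q(1)=0.3,\quad \mu(0)=0.2,\quad\mu(1)=0.3,\quad \pi_0=0.132 .
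\]
Then $\theta^\obs=0.22$ and $\NDE^\obs_\RR=1.67$. Take $\lambda=\infty$ and $\gamma=\delta=2$. Level $0$ is exceptional, with $S=0.2$, $e=0.2$ and $\xi=0$. Thus $\Gamma=0.02$, and the lower bound on $\theta$ rises from $0.165$ to $0.185$.

A binary confounder attains this value. Let $\pr(U=1)=0.3$, and let $M=U$ among the exposed. Among the unexposed, let $M=1$ with probability $1/3$ if $U=1$ and $1/7$ if $U=0$. Finally, let $r(m,u)=\mu(m)$ for $u=m$, and $r(m,u)=\mu(m)/2$ otherwise.

\begin{table}[h]
\centering
\caption{Bounds on $\NDE^\true_\RR$ in the hypothetical trial, with $\lambda=\infty$.}\label{tab}
\medskip
\begin{tabular}{cccc}
\hline
$\gamma=\delta$ & $\NDE^\obs_\RR/\BF$ & Exact lower bound & Exact upper bound\\
\hline
2 & 1.25 & 1.40 & 2.20\\
3 & 0.93 & 1.16 & 2.98\\
4 & 0.73 & 0.98 & 3.60\\
\hline
\end{tabular}
\end{table}

Table~\ref{tab} shows that at $\gamma=\delta=3$ the bounding factor leaves the sign of the direct effect open, whereas the exact bound settles it. The mediational E-value is $2.72$, but the direct effect cannot be explained away unless one of the two parameters reaches $\gamma^*\approx3.87$.

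\section{Discussion}

The confounder that attains the bounds may make some levels of the mediator impossible for some values of $(A,U)$. Appendix C shows that excluding such confounders removes at most the endpoints of the interval, provided $0<\mu<1$.

Appendix C also gives the identified set for count and continuous nonnegative outcomes when $\delta$ is finite. The same distribution of $(A,M,U)$ is least favourable, but the bounds depend on the whole conditional distribution of the outcome and not only on its mean.

Our results concern population quantities, and we have not studied confidence intervals. The parameters $\gamma$ and $\lambda$ measure an association created by conditioning on a collider, and can be hard to specify. We do not determine the identified set when they are replaced by a bound on the confounder-mediator association, as in the approximate analysis of \citet{SV19}.

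\newpage
\begin{center}
{\bf\Large Supplementary Material}
\end{center}

\setcounter{equation}{0}
\setcounter{theorem}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thelemma}{A.\arabic{lemma}}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

Appendix A characterizes the possible distributions of $(A,M,U)$ in three lemmas. Appendix B proves the results of Section~\ref{sec:main}, and Appendix C gives the extensions. Statements about $m$ hold outside a $\nu$-null set.

\section*{Appendix A\quad Lemmas}

Since $D\ge(q-p)_+$ and $\int(q-p)\,d\nu=0$, we have
\begin{equation}\label{Sge}
S(m)\ge\{p(m)-q(m)\}_+ .
\end{equation}
For $p(m)>0$ and $0\le x\le1$, let
\[
G_m(x)=\min\left\{\lambda x,\ \ 1-\frac{1-x}{\gamma},\ \ \frac{S+qx}{p}\right\}.
\]
This function is concave, nondecreasing and piecewise linear, and $G_m(1)=1$ by \eqref{Sge}. We will use the facts that $h=1$ if $\lambda=\infty$, and
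\begin{equation}\label{kink}
\lambda(1-h)=1-h/\gamma\qquad(\lambda<\infty).
\end{equation}

\begin{lemma}\label{lem:nec}
Suppose that $A\ind U$ and that the first two restrictions in \eqref{restr} hold. If $p(m)>0$, then every measurable function $g(u)$ with values in $[0,1]$ satisfies
\[
\int g(u)\,F_0(du\mid m)\le G_m\left\{\int g(u)\,F_1(du\mid m)\right\}.
\]
\end{lemma}

\begin{proof}
Write $x=x(m)=\int g\,dF_1$ and $y=y(m)=\int g\,dF_0$. Applying the restrictions to $g$ and $1-g$ gives
\[
y\le\lambda x,\qquad y\le1-(1-x)/\gamma,\qquad y\ge x/\gamma,\qquad y\ge1-\lambda(1-x).
\]
The first two inequalities account for the first two terms of $G_m$.

We claim that $qx-py\le D$ at every level. If $p=0$, then $D=q$ and this is clear. If $x\le h$, then $qx-py\le(q-p/\gamma)x\le D$. If $x>h$, then $\lambda<\infty$ and
\[
qx-py\le qx-p\{1-\lambda(1-x)\}.
\]
The right-hand side is affine in $x$. It equals $(q-p/\gamma)h$ at $x=h$, by \eqref{kink}, and $q-p$ at $x=1$. This proves the claim.

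Independence gives $\int(qx-py)\,d\nu=E\{g(U)\mid A=1\}-E\{g(U)\mid A=0\}=0$. Hence, at an atom $m$,
\[
p(m)y(m)-q(m)x(m)=\int_{m'\ne m}(qx-py)\,d\nu\le S(m),
\]
which accounts for the third term.
\end{proof}

\begin{lemma}\label{lem:flow}
Let $\sigma^+$ and $\sigma^-$ be finite measures on the mediator space with the same total mass $\Delta$, and suppose that $\sigma^+(\{m\})+\sigma^-(\{m\})\le\Delta$ for all $m$. Then there are a measurable partition $B_1,B_2,B_3$ and numbers $w_{jk}\ge0$, for $j\ne k$, such that
\[
\sum_{k\ne j}w_{jk}=\sigma^+(B_j),\qquad \sum_{j\ne k}w_{jk}=\sigma^-(B_k).
\]
\end{lemma}

\begin{proof}
The case $\Delta=0$ is trivial. Otherwise identify the space with a Borel subset of the line, and let $m_0$ be a median of $\sigma^++\sigma^-$. Take the blocks $\{m<m_0\}$, $\{m=m_0\}$ and $\{m>m_0\}$. Each satisfies $\sigma^+(B_j)+\sigma^-(B_j)\le\Delta$.

By the supply-demand theorem \citep{Gale}, a nonnegative array with prescribed margins of equal total and prescribed zeros exists if the total of every set of rows is at most the total of the columns those rows may use. Any two rows may together use all three columns. For the single row $j$ the condition is $\sigma^+(B_j)\le\Delta-\sigma^-(B_j)$, which holds.
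\end{proof}

The next lemma constructs one confounder that attains the bound of Lemma~\ref{lem:nec} for all $m$ and all $x$.

\begin{lemma}\label{lem:con}
At most one level is exceptional, and at every other level the third term of $G_m$ is redundant. Moreover, there are a distribution of $(A,M,U)$ and a measurable label $z(m,u)\in\{1,2,3\}$ with the following properties.
\begin{enumerate}
\item[(i)] The distribution of $(A,M)$ is the observed one, $A\ind U$, the first two restrictions in \eqref{restr} hold, and $U$ takes at most $27$ values.
\item[(ii)] Let $f_a(z\mid m)=F_a[\{u:z(m,u)=z\}\mid m]$ and $v_z=\{f_1(z\mid m),f_0(z\mid m)\}$. If $p(m)>0$, the polygonal path from the origin with successive steps $v_1,v_2,v_3$ is the graph of $G_m$, preceded by a vertical segment if $G_m(0)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $2D+p-q$ is nonnegative and has integral $2\int D\,d\nu$. By \eqref{exc}, an exceptional level is an atom carrying more than half of this integral. So there is at most one, which we call $m^*$.

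\emph{Step 1: the labels.} At a level that is not exceptional, prescribe
\begin{equation}\label{steps}
v_1=(1-h,\ 1-h/\gamma),\qquad v_2=(0,0),\qquad v_3=(h,\ h/\gamma).
\end{equation}
These vectors sum to $(1,1)$, and each satisfies $f_1\le\gamma f_0$ and $f_0\le\lambda f_1$. Define the imbalance of a label by
\[
d(m,z)=q(m)f_1(z\mid m)-p(m)f_0(z\mid m).
\]
Then $d(m,3)=(q-p/\gamma)h$, $d(m,1)+d(m,3)=q-p$, and $d(m,1)\le(q-p)(1-h)$. Writing $d^+$ and $d^-$ for the positive and negative parts, we obtain
\begin{equation}\label{parts}
\sum_z d^+(m,z)=D,\qquad \sum_z d^-(m,z)=D+p-q .
\end{equation}

At $m^*$, \eqref{exc} and \eqref{Sge} give $D>S+q-p\ge(q-p)_+$, so $D=(q-p/\gamma)h$. The vectors $v_1$ and $v_3$ in \eqref{steps} would therefore have imbalances $-(D+p-q)$ and $D$. Multiply them, respectively, by
\[
\frac{S}{D+p-q}\in[0,1),\qquad \frac{S+q-p}{D}\in[0,1),
\]
and let $v_2$ be the remainder, so that the sum is again $(1,1)$. The remainder is a nonnegative combination of the original vectors, so it satisfies both ratio restrictions. The imbalances are now
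\begin{equation}\label{star}
d(m^*,1)=-S,\qquad d(m^*,2)=0,\qquad d(m^*,3)=S+q-p .
\end{equation}

\emph{Step 2: matching the imbalances.} Let $\sigma^\pm$ have density $\sum_z d^\pm(m,z)$ with respect to $\nu$. Their total masses have a common value $\Delta$, because $\int(q-p)\,d\nu=0$. If no level is exceptional, \eqref{parts} shows that at each atom
\[
\sigma^+(\{m\})+\sigma^-(\{m\})=2D+p-q\le D+S=\Delta .
\]
If $m^*$ exists, \eqref{parts} and \eqref{star} show that
\[
\Delta=S(m^*)+\{S(m^*)+q(m^*)-p(m^*)\}=\sigma^+(\{m^*\})+\sigma^-(\{m^*\}).
\]
The remaining levels then have total mass $\Delta$ under $\sigma^++\sigma^-$. In both cases Lemma~\ref{lem:flow} applies.

Put $s^\pm_{jz}=\int_{B_j}d^\pm(m,z)\,\nu(dm)$, and note that $s_{j2}^\pm=0$. For $j\ne k$ and $z,z'\in\{1,3\}$, define
\[
W(j,z,k,z')=w_{jk}\,\frac{s^+_{jz}}{\sigma^+(B_j)}\,\frac{s^-_{kz'}}{\sigma^-(B_k)},
\]
with $0/0=0$. Summing $W$ over $(k,z')$ gives $s^+_{jz}$, and summing it over $(j,z)$ gives $s^-_{kz'}$.

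\emph{Step 3: the confounder.} Draw $(A,M)$ from the observed distribution, and then a label $Z$ from $f_A(\cdot\mid M)$. Given $(M,Z)$, draw $U$ from the following kernel $\Pi(u\mid M,Z)$, which does not involve $A$.
\begin{itemize}
\item If $d(M,Z)=0$, set $U=Z$.
\item If $d(M,Z)>0$ and $M\in B_j$, set $U=(j,Z,k,z')$ with probability $W(j,Z,k,z')/s^+_{jZ}$.
\item If $d(M,Z)<0$ and $M\in B_k$, set $U=(j,z,k,Z)$ with probability $W(j,z,k,Z)/s^-_{kZ}$.
\end{itemize}
The denominators vanish only on a null set. There are $3$ single labels and $24$ quadruples. For each value $u$,
\[
\pr(u\mid A=1)-\pr(u\mid A=0)=\int\sum_z d(m,z)\,\Pi(u\mid m,z)\,\nu(dm).
\]
This is zero for a single label, and $W(u)-W(u)=0$ for a quadruple. Thus $A\ind U$.

Define $z(m,u)=u$ for a single label. For $u=(j,z,k,z')$, let $z(m,u)=z$ if $m\in B_j$ and $z(m,u)=z'$ otherwise. Because $j\neq k$, we have $Z=z(M,U)$. Therefore the labels have the prescribed distributions, and
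\[
F_a(\{u\}\mid m)=f_a\{z(m,u)\mid m\}\,\Pi\{u\mid m,z(m,u)\}.
\]
The ratio restrictions pass from $f_a$ to $F_a$, which proves (i).

\emph{Step 4: the path.} The first step lies on the line $y=\lambda x$, by \eqref{kink}, or on $x=0$ if $\lambda=\infty$. The third lies on $y=1-(1-x)/\gamma$. The second is zero except at $m^*$, where it lies on $py-qx=S$ by \eqref{star}. So every point of the path, apart from those below the top of an initial vertical segment, has $y\ge G_m(x)$.

Conversely, every point of the path equals $(\int g\,dF_1,\int g\,dF_0)$ for some function $g$ of the label with values in $[0,1]$. Lemma~\ref{lem:nec} then gives $y\le G_m(x)$, which proves (ii). At a level other than $m^*$ the path uses only the first two lines, so the third term is redundant.
\end{proof}

\section*{Appendix B\quad Proofs of the Results in Section~\ref{sec:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
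\emph{Validity.} Take a compatible distribution and a level with $p>0$. Let $t=\sup_u r(m,u)$. Then $\mu\le t\le T$ and $t/\delta\le r\le t$. If $\omega t=0$, then $r=\mu=t$, and every term in \eqref{L} and \eqref{R} equals $\mu$ at this $t$. Otherwise apply Lemma~\ref{lem:nec} to $g=(t-r)/(\omega t)$ and to $g=(r-t/\delta)/(\omega t)$. By \eqref{rep},
\begin{equation}\label{twosided}
t-\omega t\,G_m\Bigl(\frac{t-\mu}{\omega t}\Bigr)\ \le\ \int r\,dF_0\ \le\ \frac t\delta+\omega t\,G_m\Bigl(\frac{\mu-t/\delta}{\omega t}\Bigr).
\end{equation}
Expanding $G_m$ shows that the left-hand side is the inner maximum in \eqref{L} and the right-hand side is the inner minimum in \eqref{R}. Hence $L\le\int r\,dF_0\le R$, and integration gives $\theta_L\le\theta\le\theta_R$.

\emph{Attainment.} Use the distribution in Lemma~\ref{lem:con}. Let $t=t(m)$ be the smallest minimizer in \eqref{L}, which is measurable in $m$. If $p=0$ or $\omega t=0$, set $r_L=\mu$. Otherwise $x=(t-\mu)/(\omega t)$ lies in $[0,1]$. Follow the path in Lemma~\ref{lem:con}(ii) to the point $\{x,G_m(x)\}$, and let $g(m,z)$ be the fraction of step $z$ that has been traversed, taken as $0$ for a zero step. Set
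\[
r_L(m,u)=t-\omega t\,g\{m,z(m,u)\}.
\]
Then $t/\delta\le r_L\le t\le1$, $\int r_L\,dF_1=\mu$ and $\int r_L\,dF_0=L$. In the same way, using a maximizer in \eqref{R} and $x=(\mu-t/\delta)/(\omega t)$, the function $r_R=t/\delta+\omega tg$ has $\int r_R\,dF_1=\mu$ and $\int r_R\,dF_0=R$.

Any convex combination $r$ of $r_L$ and $r_R$ takes values in $[0,1]$, satisfies the third restriction in \eqref{restr}, and has $\int r\,dF_1=\mu$. The corresponding values of $\theta$ in \eqref{rep} fill $[\theta_L,\theta_R]$.

It remains to define the potential variables. Given $U=u$, draw $A,M_0,M_1,V$ independently. Here $A$ has its observed distribution, $M_a$ has the distribution of $M$ given $(A=a,u)$ from Lemma~\ref{lem:con}, and $V$ is uniform on $(0,1)$. Set
\[
Y_{1m}=I\{V\le r(m,U)\},\qquad Y_{0m}=I\{V\le\pr(Y=1\mid A=0,m)\},
\]
with the latter threshold taken as $0$ where $p=0$. All the conditions in \eqref{model} hold, and the observed distribution is reproduced. This proves (a).

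\emph{Part (b).} The first two assertions follow from Lemma~\ref{lem:con}. Let $\delta<\infty$, and suppose first that $\lambda<\infty$. In both \eqref{L} and \eqref{R}, the first term is nonincreasing in $t$ and the second is nondecreasing. By \eqref{kink} they are equal at
\[
t_0=\frac{\mu}{1-\omega+\omega h}\ \text{ in \eqref{L}},\qquad t_0=\frac{\mu}{1-\omega h}\ \text{ in \eqref{R}}.
\]
Both points lie in $[\mu,\delta\mu]$, so the optimum is at $\min(t_0,1)$. Evaluating there gives \eqref{closed}. If $\lambda=\infty$, only the second terms remain. The optima are then at $t=\mu$ and $t=T$, respectively, which gives \eqref{closed} with $h=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Here $h=1$ and $D=(q-p/\gamma)_+$, so $D+p-q=\max(p-q,\kappa p)$. By \eqref{Sge}, condition \eqref{exc} is equivalent to $e>0$. Since $1/\BF=1-\kappa\omega$, \eqref{closed} gives $L=\mu/\BF$ at every level that is not exceptional.

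At the exceptional level, write $t=\mu+s$. Subtract $\mu/\BF$ from the two remaining terms in \eqref{L} and multiply by $p$, to obtain
\[
p(L-\mu/\BF)=\min_{0\le s\le T-\mu}\max\{\kappa ps/\delta,\ \mu\omega e-\xi s\}.
\]
If $\xi\le0$, the minimum is $\mu\omega e$, at $s=0$, in agreement with \eqref{Gamma}. If $\xi>0$, the two lines cross at
\[
s_0=\frac{\delta\mu\omega e}{\kappa p+\delta\xi}\le\delta\mu\omega=(\delta-1)\mu ,
\]
where we used $e\le\kappa p$. The minimum is therefore at $\min(s_0,1-\mu)$. It is the larger of the value at the crossing and the value of the decreasing line at $s=1-\mu$, and this is \eqref{Gamma}. The four bounds and their attainment follow from \eqref{effects} and Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If $e>0$, the first term in \eqref{Gamma} is positive. This proves the first two assertions. For a binary mediator, $\kappa p(0)$ and $\kappa p(1)$ are positive, so the absence of an exceptional level means
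\[
q(1)-p(1)/\gamma\ge\kappa p(0),\qquad q(0)-p(0)/\gamma\ge\kappa p(1).
\]
The left-hand sides sum to $\kappa$, as do the right-hand sides. Thus both inequalities hold if and only if the first is an equality, which rearranges to the stated equation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corn}]
The identified set is an interval, and it contains $\theta^\obs$, as we see by taking $U$ constant. So it contains $\theta^*$ if and only if $\theta_L\le\theta^*$, which is \eqref{corn}. The set grows with each parameter, so in minimizing $\max(\gamma,\delta)$ we may take $\gamma=\delta$. Along this diagonal $\theta_L$ is continuous, by \eqref{DS}, \eqref{L} and dominated convergence. Hence a smallest solution exists if any solution does.

On the diagonal, $\BF$ is increasing and equals $N$ at $N+\{N(N-1)\}^{1/2}$. Since $\Gamma\ge0$, \eqref{corn} fails below this value, and holds at it if and only if $\Gamma=0$. The last assertion follows from \eqref{free}, which is obtained by setting $t=1$ in \eqref{L} and \eqref{R} with all parameters infinite.
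\end{proof}

\section*{Appendix C\quad Extensions}

\subsection*{C.1\quad Positivity}

Suppose that $0<\mu<1$, and take a compatible distribution constructed above. Replace the distribution of $M$ given $(a,u)$ by its mixture with the observed distribution of $M$ given $a$, with weight $\varepsilon>0$ on the latter. Every level possible given $a$ is now possible given $(a,u)$. The distribution of $(A,M)$ and the independence of $A$ and $U$ are unchanged. Each $F_a$ becomes $(1-\varepsilon)F_a+\varepsilon F$, where $F$ is the distribution of $U$, so the first two restrictions in \eqref{restr} persist.

Let $\mu_\varepsilon$ be the mean of $r$ under the new $F_1$. To restore the mean $\mu$, replace $r$ by $r\mu/\mu_\varepsilon$ where $\mu_\varepsilon\ge\mu$, and by $1-(1-r)(1-\mu)/(1-\mu_\varepsilon)$ elsewhere. Both operations keep $r$ in $[0,1]$ and preserve the third restriction. As $\varepsilon\to0$ we have $\mu_\varepsilon\to\mu$, so $\theta$ converges to its original value by dominated convergence. Mixing the new $r$ with $\mu$ gives all values between this $\theta$ and $\theta^\obs$. Thus every point of $(\theta_L,\theta_R)$ is attained under positivity.

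\subsection*{C.2\quad Nonnegative Outcomes}

Let the outcome space be $[0,\bar y]$, with $\bar y=\infty$ meaning the half-line, or the integers in such an interval, with $\bar y$ then an integer or infinite. Redefine
\[
r(m,u)=E(Y_{1m}\mid u),\qquad \mu(m)=E(Y\mid A=1,m),\qquad \theta=E(Y_{1M_0}),\qquad T=\min(\bar y,\delta\mu).
\]
Assume that $\delta$ and $\mu$ are finite and $\int p\,\delta\mu\,d\nu<\infty$. Let $H_m$ be the observed distribution of $Y$ given $A=1$ and $M=m$, with quantile function $H_m^{-1}$. For $\mu\le t\le T$, put
\[
\Lambda_t(x)=\max\left\{\int_0^xH_m^{-1}(v)\,dv,\ \ \frac{xt}{\delta},\ \ \mu-(1-x)t\right\}\qquad(0\le x\le1).
\]
This function is convex, with $\Lambda_t(0)=0$ and $\Lambda_t(1)=\mu$, and its derivative $\rho_t$ lies in $[t/\delta,t]$. Similar quantile integrals appear in the bounds of \citet{DG23} and \citet{ZXT25} for total effects.

\begin{theorem}\label{thm:gen}
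Theorem~\ref{thm:main}(a) holds for such outcomes, with compatibility referring to the full observed distribution, if $L$ and $R$ are replaced by
\begin{align*}
L(m)&=\min_{\mu\le t\le T}\left\{G_m(0)\,\frac t\delta+\int_0^1G_m'(x)\,\rho_t(x)\,dx\right\},\\
R(m)&=\max_{\mu\le t\le T}\left\{G_m(0)\,t+\int_0^1G_m'(x)\,\rho_t(1-x)\,dx\right\}.
\end{align*}
\end{theorem}

We use two standard facts. First, for distributions with the same finite mean, $P$ is below $Q$ in the convex order if and only if $\int_0^xP^{-1}\ge\int_0^xQ^{-1}$ for all $x$. Second, this holds if and only if there are $X\sim P$ and $X'\sim Q$ with $E(X'\mid X)=X$ \citep{Strassen}. If $P$ and $Q$ depend measurably on a parameter, this coupling can be chosen measurably in the parameter \citep{LV17}.

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Write $G_m(x)=G_m(0)+\sum_ik_i\min(x,x_i)$, a finite sum with $k_i\ge0$ and $0<x_i\le1$. The two integrals in the theorem equal $\sum_ik_i\Lambda_t(x_i)$ and $\sum_ik_i\{\mu-\Lambda_t(1-x_i)\}$. They are continuous in $t$, so the optima exist.

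For validity, let $t=\sup_ur(m,u)$ and $\ell=t/\delta$, and let $\rho$ be the quantile function of $r(m,U)$ under $F_1$. Under $F_1$ this variable is a conditional expectation of $Y$, has mean $\mu$, and lies in $[\ell,t]$. Hence $\int_0^x\rho\ge\Lambda_t(x)$ for all $x$. Apply Lemma~\ref{lem:nec} to the indicators of the sets $\{r\le s\}$, and use $G_m(1)=1$:
\begin{align*}
\int r\,dF_0&=t-\int_\ell^tF_0(r\le s)\,ds
\ \ge\ t-(t-\ell)G_m(0)-\sum_ik_i\int_0^{x_i}\{t-\rho(v)\}\,dv\\
&=\ell\,G_m(0)+\sum_ik_i\int_0^{x_i}\rho(v)\,dv\ \ge\ L .
\end{align*}
The sets $\{r>s\}$ give, in the same way,
\[
\int r\,dF_0=\ell+\int_\ell^tF_0(r>s)\,ds\le t\,G_m(0)+\sum_ik_i\int_{1-x_i}^1\rho(v)\,dv\le R .
\]

For attainment, use the distribution in Lemma~\ref{lem:con}, with $r=\mu$ where $p=0$. Cut $[0,1]$ into consecutive intervals $J_z$ of lengths $f_1(z\mid m)$. By Lemma~\ref{lem:con}(ii), $G_m'=f_0(z\mid m)/f_1(z\mid m)$ on $J_z$, and the labels with $f_1(z\mid m)=0$ have total $f_0$-probability $G_m(0)$.

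At the smallest minimizing $t$, let $r_L$ on label $z$ be the average of $\rho_t(x)$ over $J_z$, or $t/\delta$ if $J_z$ has length zero. At the smallest maximizing $t$, let $r_R$ be the average of $\rho_t(1-x)$ over $J_z$, or $t$ if $J_z$ has length zero. Both functions satisfy the third restriction in \eqref{restr} and have mean $\mu$ under $F_1$. Their means under $F_0$ are $L$ and $R$.

For uniform $V$, the variable $\rho_t(V)$ is below $H_m$ in the convex order, by the definition of $\Lambda_t$. By Jensen's inequality the same is true, under $F_1$, of $r_L$, of $r_R$, and of any convex combination $r$ of them. The coupling above yields distributions $H_{m,z}$, measurable in $m$, whose means are the values of $r$ and which satisfy
\[
\sum_zf_1(z\mid m)H_{m,z}=H_m .
\]
For a label with $f_1(z\mid m)=0$, take the point mass at the required mean, or for integer outcomes the distribution on two adjacent integers with that mean. Now define the potential variables as in the proof of Theorem~\ref{thm:main}, with $Y_{1m}=H^{-1}_{m,z(m,U)}(V)$ and with $Y_{0m}$ the $V$-quantile of the observed distribution of $Y$ given $A=0$ and $M=m$. The result is compatible, and $\theta$ ranges over $[\theta_L,\theta_R]$.
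\end{proof}

\end{document}
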